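\documentclass[submission, Phys]{SciPost}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bN}{\bm{N}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\begin{center}{\Large \textbf{
Arithmetic invariants of winding numbers and classification of sterically obstructed sectors of flux lines
}}\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
We classify the sectors of winding numbers of the 3-coloring model on a torus of finite size $L$. C\'epas and Akhmetiev found five stable sectors, and argued that the others, which are due to a lack of space, become negligible when the norm $n$ of the winding numbers is small compared with $L$. We show that this steric obstruction is itself a conservation law. The conserved object is a sublattice of $\Z^2$, the saturation of the winding vectors at scale $L$. Together with the stable invariants it is complete, up to a constant factor in $L$. It follows that the five sectors suffice up to $n$ of order $\sqrt L$ and no further, and that they contain only a fraction of order $\log(2L/n)/\log L$ of the odd configurations of norm at most $n$. The colorings themselves form at least of order $L^4$ Kempe sectors.
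}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents\thispagestyle{fancy}
\noindent\rule{\textwidth}{1pt}
\vspace{10pt}

\section{Introduction}

A constrained system may fail to go from one state to another for two reasons: the states carry different values of a conserved quantity, or the system is too small for the intermediate states. The first obstruction can be read from the two states. To detect the second, one usually has to explore the space of configurations. In this paper we study a case where the second obstruction reduces to the first, with a conserved quantity that depends on the size of the system.

The system is the 3-coloring model of the edges of the hexagonal lattice \cite{Baxter}, which also describes ground states of kagome antiferromagnets \cite{Huse}. It evolves by Kempe moves, which exchange two colors along a closed loop. On a torus these moves do not connect all colorings, and the classes that they form are called Kempe sectors. A first invariant is a parity, which can be expressed through the degree of a color map \cite{Fisk,MS1,MS2} or through the total chirality \cite{oddeven}. It separates even from odd colorings.

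C\'epas and Akhmetiev \cite{CA} reduced the Kempe moves to a dynamics of the integer winding numbers of the loops. They found two further invariants, which split the odd configurations into four classes, and gave numerical evidence that there is no other size-independent invariant. At a given size $L$ they also observed about $0.004L^4$ additional sectors, which they attributed to steric obstruction. From data at $L=150$ they concluded that a random configuration of norm $n$ belongs to one of the five main sectors with probability $1-O(n^2/L^2)$. In a later work \cite{CA2} they interpreted one invariant as a linking number, and left open whether new invariants could classify the sterically obstructed sectors.

Here we give such an invariant and prove that it is complete up to a constant factor in $L$ (Theorem~\ref{main}). Its simplest part is that a prime factor of the number of line crossings is conserved as soon as it exceeds $L$. Since the number of crossings is of order $n^2$, this obstruction appears at $n$ of order $\sqrt L$, well inside the dilute regime. The classification of Ref.~\cite{CA} is therefore exact below this scale, but its extrapolation to all small $n/L$ does not hold. At any fixed ratio $n/L$, the fraction of odd configurations in the main sectors tends to zero (Theorem~\ref{range}). With the new invariant, an exact classification is recovered for almost all dilute configurations (Theorem~\ref{generic}). We also prove that the coloring problem has at least of order $L^4$ Kempe sectors (Theorem~\ref{number}), whereas Ref.~\cite{CA} left undecided whether their number is bounded.

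As in Ref.~\cite{CA}, completeness refers to the dynamics of winding numbers, and fractions refer to the uniform measure on winding numbers. The conservation laws, and the obstructions that follow from them, also hold for the colorings themselves.

The paper is organized as follows. Section~\ref{dynamics} recalls the integer dynamics and its stable invariants. In section~\ref{finite} we construct the finite-size invariant and state the classification, which is proved in section~\ref{complete}. Section~\ref{steric} draws the consequences for the dilute limit. Two appendices treat the even sector and the construction of colorings with given winding numbers.

\section{Integer dynamics of winding numbers}
\label{dynamics}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\subsection{Configurations and transformations}

We follow Ref.~\cite{CA}. The torus has $3L^2$ edges, colored A, B or C, with three different colors at each vertex. A straight closed line in one of the three directions $\alpha=x,y,z$ cuts $L$ edges, of which $N_i^\alpha$ have color $i$. The total winding vectors of the B-C, C-A and A-B loops are
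\begin{equation}
\ba=\bN_B-\bN_C,\qquad \bb=\bN_C-\bN_A,\qquad \bc=\bN_A-\bN_B .
\end{equation}
They belong to $\Lambda=\{\bu\in\Z^3: u_x+u_y+u_z=0\}$, which we also identify with $\Z^2$ through $(u_x,u_y)$. Lengths and scalar products are those of $\mathbb R^3$. The shortest nonzero vectors of $\Lambda$ have length $\sqrt2$, and $|\bu|^2\equiv2\pmod 4$ for $\bu\notin2\Lambda$. For $\bu\neq0$, $\hat\bu$ is the primitive vector of $\Lambda$ in the direction of $\bu$.

A \textit{configuration} is a triplet $w=(\ba,\bb,\bc)$ of vectors of $\Lambda$ with zero sum. Let $\one=(1,1,1)$, so that $3\bN_A=L\one+\bc-\bb$ and cyclically. A configuration is \textit{of size $L$} if these numbers are nonnegative integers:
\begin{eqnarray}
&&\ba-\bb\equiv L\one \pmod 3, \label{mod3}\\
&&N_i^\alpha\ge0\quad\mbox{for all } i,\alpha. \label{box}
\end{eqnarray}
Its norm $n$ and its number of signed crossings $\chi$ are defined by
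\begin{equation}
6n^2=|\ba|^2+|\bb|^2+|\bc|^2,\qquad \chi=a_xb_y-a_yb_x .
\end{equation}
It is even or odd according to the parity of $\chi$. Weitzenb\"ock's inequality for the triangle with sides $\ba,\bb,\bc$ gives $|\chi|\le n^2$. From
\begin{equation}
12n^2=3|\ba|^2+|\bb-\bc|^2 \label{median}
\end{equation}
we get $|\ba|\le 2n$, and we see that the box constraints (\ref{box}) hold whenever $n\le L/3$. Conversely, a configuration of size $L$ satisfies $|\ba|,|\bb|,|\bc|\le\sqrt2L$, and so $n\le L$.

A Kempe move on a B-C loop acts as the \textit{transformation}
\begin{equation}
(\ba,\bb,\bc)\to(\ba+2\bv,\ \bb-\bv,\ \bc-\bv),\qquad \bv\in\Lambda \mbox{ parallel to }\ba, \label{move}
\end{equation}
where any $\bv$ is allowed if $\ba=0$. The two other types are obtained cyclically. The transformations are reversible and conserve Eq.~(\ref{mod3}) and the parity of $\chi$. The choice $\bv=-\ba$ gives $-(\ba,\bc,\bb)$, so they include the six permutations of colors.

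The \textit{winding sectors} at size $L$ are the classes of configurations of size $L$ under these transformations. Colorings in the same Kempe sector have their configurations in the same winding sector. We call \textit{path} a sequence of transformations, with no regard to the box, and \textit{height} the largest norm along it. A path of height at most $L/3$ that starts from a configuration of size $L$ stays in its winding sector.

\subsection{Stable invariants}
\label{stable}

We recall the invariants of Ref.~\cite{CA} in a compact form, with a proof that covers both values of $I_2$. An odd configuration has exactly one permutation of colors with $\ba\equiv(1,0)$ and $\bb\equiv(0,1)$ modulo 2. In that ordering, define $I_2=\pm1$ and $I=\pm1$ by
\begin{equation}
I_2\equiv a_xb_y,\quad I\equiv-Q/2 \pmod 4,\qquad Q=a_x+I_2b_y+2a_y+2b_x+a_yb_x . \label{label}
\end{equation}
Here $Q\equiv 2\pmod 4$, and $I$ is the reduction of the polynomials $I^\pm$ of Ref.~\cite{CA} to this ordering. We call $(I_2,I)$ the \textit{label}. It depends only on $w$ modulo 8, and $I_2\equiv\ba\cdot\bb\pmod 4$ in any ordering.

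The label is conserved. Up to a permutation of colors, we may take $\bv$ in Eq.~(\ref{move}) to be an even multiple of $\hat\ba$. Since $\ba$ is an odd multiple of $\hat\ba$, we then have $\bv\equiv2l\ba\pmod 8$ for an integer $l$. The same holds for the other two types, and $I_2$ is unchanged in each case. Modulo 8, $Q$ changes by $-2la_y(I_2+a_x)\equiv0$ for type $a$, and by $-2lb_x(1+b_y)\equiv 0$ for type $b$. For type $c$, both $\ba$ and $\bb$ increase by $2l(\ba+\bb)$, and $Q$ changes by $2l(a_x+I_2b_y)+4l^2\equiv0$.

We shall use two properties.
\begin{itemize}
\item[(P1)] The change $w\to 7w$ keeps $I_2$ and reverses $I$, because it sends $Q$ to $-Q$ modulo 8.
\item[(P2)] The configurations $(\ba,\bb+3j\ba,\bc-3j\ba)$, $j=0,1,2,3$, have four different labels.
\end{itemize}
To see (P2), note first that adding $\ba$ to $\bb$ changes $\ba\cdot\bb$ by $2$ modulo 4 and reverses $I_2$. Next, $(\ba,\bb+2\ba,\bc-2\ba)$ is one transformation away from $(5\ba,\bb,\bc-4\ba)$. Modulo 8, the latter is obtained by adding four times one of the vectors to itself and to another one. Whatever their positions in the ordering of Eq.~(\ref{label}), this changes $a_x+I_2b_y$ by 4 and leaves the rest of $Q$ unchanged. Thus adding $2\ba$ to $\bb$ keeps $I_2$ and reverses $I$, and (P2) follows.

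\section{Finite-size invariants}
\label{finite}

\subsection{Conservation of the large prime factors of the number of crossings}
\label{primes}

For an odd configuration, the transformation (\ref{move}) replaces $\ba=g\hat\ba$ by $g'\hat\ba$, with $g$ and $g'$ odd, and multiplies $\chi$ by $g'/g$. At size $L$ we have $|g|,|g'|\le L$. Therefore \textit{the exponent in $\chi$ of each prime $p>L$ is conserved}. We now extend this observation to a complete invariant.

\subsection{Conservation of the saturated lattice}

By a \textit{lattice} we mean a subgroup of finite index of $\Lambda$. An odd configuration spans the lattice $\Gamma(w)=\Z\ba+\Z\bb$, of index $|\chi|$. We say that a lattice $S$ is \textit{$R$-saturated} if
\begin{equation}
\bu\in S,\quad 0<|\bu|\le R\quad\Longrightarrow\quad\hat\bu\in S .
\end{equation}
This property is preserved by intersections. There is thus a smallest $R$-saturated lattice containing $\Gamma(w)$, which we denote by $S_R(w)$. To compute it, start from $\Gamma(w)$ and adjoin $\hat\bu$ as long as some vector $\bu$ violates the condition. Each step divides the index by at least 3, and the result does not depend on the order. The lattice $S_R(w)$ increases with $R$, and $S_R(w)=S_R(w')$ implies the same equality for all larger $R$.

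Let $w$ and $w'$ be odd, of size $L$, and related by Eq.~(\ref{move}). Since $|\ba|\le\sqrt2L$, the lattice $S_{\sqrt2L}(w)$ contains $\hat\ba$, hence $\bv$, hence the vectors of $w'$. So it contains $S_{\sqrt2L}(w')$, and by symmetry the two are equal. This proves part (b) of our main result.

\begin{theorem}\label{main}
There is an absolute constant $K\ge1$ such that the following holds for every $L\ge2$.
\begin{itemize}
\item[(a)] The even configurations of size $L$ form one winding sector.
\item[(b)] The label and the lattice $S_{\sqrt2L}$ are constant on every odd winding sector, and therefore on every odd Kempe sector.
\item[(c)] Two odd configurations of size $L$ and norm at most $L/K$, with the same label and the same lattice $S_{L/K}$, belong to the same winding sector.
\end{itemize}
\end{theorem}

Part (a) is proved in Appendix~\ref{even}, and part (c) in section~\ref{complete}.

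The theorem gives the size at which any two configurations reconnect. Let $w,w'$ be odd, with the same label, and satisfy Eq.~(\ref{mod3}) for the same $L$ modulo 3. Put
\begin{equation}
R_*=\min\{R\ge\max(n,n'):\ S_R(w)=S_R(w')\}.
\end{equation}
They are not connected at any size $L<R_*/\sqrt2$, and they are connected at every size $L\ge KR_*$ in their class modulo 3. The hierarchical trees of sectors observed in Ref.~\cite{CA} thus follow the growth of $S_R$ with $R$. Since $S_R=\Lambda$ for large $R$, the theorem also proves that there is no other stable invariant.

\section{Completeness of the invariants}
\label{complete}

In this section all lattices have odd index. We say that $w$ \textit{fills} a lattice $\Gamma$ if $\Gamma(w)$ has index 1 or 3 in $\Gamma$. Its \textit{class} is $\ba-\bb$ modulo $3\Gamma$. The class is unchanged by transformations with $\bv\in\Gamma$. The proof of Theorem~\ref{main}(c) rests on two lemmas.

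\begin{lemma}\label{connect}
Two configurations that fill the same lattice, with the same class and the same label, are joined by a path of height $\lesssim\max(n,n')$.
\end{lemma}

\begin{lemma}\label{exist}
Let $\Gamma$ contain two independent vectors of length at most $R$, and let $\bu$ be primitive in $\Gamma$, with $|\bu|\le R$. For every class and every label, there is a configuration that fills $\Gamma$, with $\ba=\bu$ and $n\lesssim R$.
\end{lemma}

\subsection{Connection of the bases of a lattice}

We first prove Lemma~\ref{connect} when both configurations span $\Gamma$. We view a configuration as the matrix with columns $\ba,\bb$, and write $\sim$ for the existence of a path. The rule (\ref{move}) makes sense in $\Z^2$, and any injective linear map sends paths to paths (a change of variables of this kind appears in Ref.~\cite{CA2}). It follows that
\begin{equation}
G=\{M\in GL_2(\Z):\ M\sim1\}
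\end{equation}
is a group, and that $M\sim M'$ if and only if $MG=M'G$. Moreover, for $M\in G$, every odd $w$ is joined to $wM$ by a path of height at most $K_Mn$, where $K_M$ depends only on $M$.

Two bases of $\Gamma$ with the same class are related by $w'=wM$, where $M$ lies in the subgroup $H\subset GL_2(\Z)$ that fixes $(1,-1)$ modulo 3. This group is generated by
\begin{equation}
r=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
s=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
t=\begin{pmatrix}2&1\\-1&0\end{pmatrix}.
\end{equation}
Indeed, $\det s=-1$, and in the basis $(1,-1),(0,1)$ the matrices $t$ and $rt$ become $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$, the standard generators of the congruence subgroup $\Gamma_1(3)$. The matrices $r$ and $s$ are permutations of colors and belong to $G$. We have $srs=r^{-1}$ and $sts=t^{-1}$, and $t^j$ has columns $(1+j,-j)$ and $(j,1-j)$.

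We need two explicit paths. The letter indicates the type of the transformation that leads to each line.
\begin{center}
\begin{tabular}{c|ccc||c|ccc}
 & $\ba$ & $\bb$ & $\bc$ & & $\ba$ & $\bb$ & $\bc$\\ \hline
 & $(7,0)$ & $(0,7)$ & $(-7,-7)$ & & $(3,1)$ & $(-1,2)$ & $(-2,-3)$\\
$c$ & $(4,-3)$ & $(-3,4)$ & $(-1,-1)$ & $b$ & $(5,-3)$ & $(-5,10)$ & $(0,-7)$\\
$b$ & $(7,-7)$ & $(-9,12)$ & $(2,-5)$ & $c$ & $(5,-5)$ & $(-5,8)$ & $(0,-3)$\\
$a$ & $(1,-1)$ & $(-6,9)$ & $(5,-8)$ & $a$ & $(1,-1)$ & $(-3,6)$ & $(2,-5)$\\
$b$ & $(-1,2)$ & $(-2,3)$ & $(3,-5)$ & $b$ & $(0,1)$ & $(-1,2)$ & $(1,-3)$
\end{tabular}
\end{center}
In matrix form they read
\begin{equation}
7\sim t^{-2},\qquad 3+r\sim t^{-1}. \label{paths}
\end{equation}
Since $7$ commutes with $s$, we get $t^2\sim t^2s=st^{-2}\sim 7s\sim7\sim t^{-2}$, so that $t^4\in G$. Since $7$ and $3+r$ commute with $r$, we get in the same way $rt^{-2}\sim t^{-2}$ and $rt^{-1}\sim t^{-1}$. Finally,
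\begin{equation}
rtG=rst^{-1}G=sr^{-1}t^{-1}G=st^{-1}G=tG .
\end{equation}
The cosets $t^jG$, with $j$ modulo 4, are therefore permuted by left multiplication by $r$, $s$ and $t$. Hence
\begin{equation}
H\subset G\cup tG\cup t^{-1}G\cup t^{2}G . \label{cosets}
\end{equation}

If $M\in t^jG$, then $wM$ has the label of $wt^j$. The configuration $wt^{\pm1}$ is obtained by adding $\pm(\ba-\bb)$ to $\ba$ and to $\bb$. This changes $\ba\cdot\bb$ by $|\ba-\bb|^2\pm(|\ba|^2-|\bb|^2)\equiv2\pmod 4$, and reverses $I_2$. The configuration $wt^2\sim7w$ has the opposite $I$, by (P1). So if $w$ and $w'=wM$ have the same label, then $M\in G$, and they are connected.

It remains to bound the height. Lagrange's reduction brings a basis to a reduced basis by elementary steps that do not increase $\max(|\ba|,|\bb|)$, and two reduced bases of $\Gamma$ differ by a matrix with entries $0,\pm1$. We thus obtain $1=M_0,M_1,\dots,M_k=M$ such that each $wM_i$ has norm $\lesssim\max(n,n')$ and each $M_i^{-1}M_{i+1}$ lies in a fixed finite set.

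By Eq.~(\ref{cosets}), $G$ has finite index in $GL_2(\Z)$. We can therefore choose $U_i$ in a fixed finite set, with $U_0=U_k=1$, such that $M_iU_i\in G$. Consecutive configurations $wM_iU_i$ then differ by one of finitely many elements of $G$, independent of $w$ and $w'$. Joining them gives a path of height $\lesssim\max(n,n')$.

\subsection{Configurations of index three}

We finish the proof of Lemma~\ref{connect} by reducing it to the case of bases, with a bounded number of transformations.

Suppose that the class is nonzero and that $\Gamma(w)$ has index 3. The differences of $\ba,\bb,\bc$ are all congruent to $\pm(\ba-\bb)$ modulo $3\Gamma$, so the three vectors are distinct in $\Gamma/3\Gamma$. They span a subgroup of order 3, so one of them lies in $3\Gamma$. The transformation that divides it by 3 gives a basis of $\Gamma$, with the same class.

Suppose now that the class is zero. Then $\ba\equiv\bb\equiv\bc$ modulo $3\Gamma$, and the index is 3. The transformation with $\bv=\ba$ gives $(3\ba,\bb-\ba,\bc-\ba)=3w_0$, where $w_0=(\ba_0,\bb_0,\bc_0)$ spans $\Gamma$. Dividing the first vector by 3, and then multiplying the second by 3, leads from $3w_0$ to $3w_1$, with
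\begin{equation}
\ba_1=-\bb_0,\qquad \bb_1=\ba_0+3\bb_0,\qquad \ba_1-\bb_1\equiv\bc_0 \pmod{3\Gamma}.
\end{equation}
If we first permute the colors, we can give $w_1$ any of the classes $\pm\ba_0,\pm\bb_0,\pm\bc_0$. These are all the nonzero classes except $\pm(\ba_0-\bb_0)$, and a second operation reaches those. Both $w$ and $w'$ can thus be brought to bases of $3\Gamma$ with the same class modulo $9\Gamma$. The previous subsection, applied to $3\Gamma$, ends the proof of Lemma~\ref{connect}.

We next prove Lemma~\ref{exist}. Complete $\bu$ to a basis $(\bu,\bv)$ of $\Gamma$. The component of $\bv$ normal to $\bu$ is at most $R$, so we can take $|\bv|\le2R$. Put $\ba=\bu$ and $\bb=k\bu+\mu\bv$. Every class is obtained with some $\mu\in\{-1,1,3\}$ and $k\in\{0,1,2\}$. By (P2), every label is then obtained by adding $0,3,6$ or $9$ to $k$.

When the index of $\Gamma$ is prime to 3, the map $\Gamma/3\Gamma\to\Lambda/3\Lambda$ is a bijection, so that exactly one class satisfies Eq.~(\ref{mod3}). We always choose this class when we use Lemma~\ref{exist} to produce configurations of size $L$.

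\subsection{Enlargement of the lattice}

We now prove Theorem~\ref{main}(c). Let $w,w'$ have norm at most $R=L/K$, the same label and the same $S_R$. Put $S=S_{4R}(w)=S_{4R}(w')$.

The index of $S$ is prime to 3. Indeed, $S$ contains $\ba$ and $\bb$, so it has a reduced basis $\bu,\bv$ of lengths at most $2R$. If the index were a multiple of 3, one of the vectors $\bu,\bv,\bu\pm\bv$ would lie in $3\Lambda$. These vectors are primitive in $S$ and have length at most $4R$, which contradicts the saturation.

By construction, there is a chain $\Gamma(w)=\Gamma_0\subset\dots\subset\Gamma_k=S$ with $\Gamma_{j+1}=\Gamma_j+\Z\hat\bu_j$, where $\bu_j$ is primitive in $\Gamma_j$ and $|\bu_j|\le4R$. Suppose that we have reached a configuration $w_j$ that fills $\Gamma_j$ and has norm $\lesssim R$, starting with $w_0=w$. Lemma~\ref{exist} gives a configuration that fills $\Gamma_j$, has the class and label of $w_j$, has first vector $\bu_j$, and has norm $\lesssim R$. By Lemma~\ref{connect}, we can reach it by a path of height $\lesssim R$.

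We then apply the transformation that replaces $\bu_j$ by $\hat\bu_j$. It divides $\chi$ by $[\Gamma_{j+1}:\Gamma_j]$, so the result $w_{j+1}$ fills $\Gamma_{j+1}$. It lowers the norm, by Eq.~(\ref{median}). The bound on the norm of $w_{j+1}$ therefore comes from Lemma~\ref{exist} alone, and does not deteriorate with $j$.

In this way $w$ and $w'$ are both joined to configurations that fill $S$. These have the same label. They also have the same class, since they satisfy Eq.~(\ref{mod3}) and the index of $S$ is prime to 3. Lemma~\ref{connect} joins them. The whole path has height $\lesssim R=L/K$, which is at most $L/3$ if $K$ is large enough. This proves Theorem~\ref{main}(c).

\section{Steric constraints, dilute limit}
\label{steric}

We now determine how often the saturated lattice differs from $\Lambda$. The answer involves the function of Schinzel and Szekeres \cite{SS},
\begin{equation}
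F(m)=\max\{D\,P^-(D):\ D\mid m,\ D>1\},\qquad F(1)=1,
\end{equation}
where $P^-(D)$ is the smallest prime factor of $D$. Below, $\kappa>0$ is a small absolute constant, chosen so that Appendix~\ref{realize} applies: every odd configuration of size $L$ with $n\le\kappa L$ is that of a coloring. For large $n\le L$, the number of odd configurations of size $L$ and norm at most $n$ is $\asymp n^4$.

\begin{theorem}\label{range}
The following holds for all large $L$.
\begin{itemize}
\item[(a)] The configurations of size $L$ with $n\le\kappa\sqrt L$ lie in exactly five winding sectors: the even sector, and one sector for each label. We call these four odd sectors \emph{principal}. They contain every odd configuration of size $L$ with $n\le\kappa L$ and $F(|\chi|)\le\kappa L^2$.
\item[(b)] For each label, there is a coloring with $n\lesssim\sqrt L$ whose winding sector is not principal. For fixed $\theta\in(\frac12,1]$ and $L\to\infty$, a fraction $\gtrsim\log(2\theta)$ of the odd configurations of norm at most $L^\theta$ lies outside the principal sectors.
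\item[(c)] For $\sqrt L\le n\le L$, the number of configurations of norm at most $n$ in each principal sector is
\begin{equation}
\asymp\ n^4\,\frac{\log(2L/n)}{\log L}. \label{fraction}
\end{equation}
\end{itemize}
\end{theorem}

In particular, a principal sector contains $\asymp L^4/\log L$ configurations in all, a vanishing fraction of the total. The decay is logarithmic, which explains why these sectors look macroscopic at the sizes studied in Ref.~\cite{CA}.

\subsection{Counting of lattices}

Let $h(D)=\sum_{d\mid D}1/d$. There are $Dh(D)$ lattices of index $D$. We need three estimates.
\begin{itemize}
\item[(C1)] The number of lattices of index $D$ that are not $R$-saturated is $\lesssim R^2(h(D)-1)$.
\item[(C2)] At least $D/2$ lattices of index $D$ have a basis of vectors of length $\lesssim\sqrt D$.
\item[(C3)] A lattice of index $D$ contains $\lesssim(n^2/D)^2$ odd configurations of norm at most $n$, and is spanned by $\lesssim n^2/D$ of them.
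\end{itemize}
By the Hermite normal form, a vector $d\hat\bu$ is primitive in exactly $d$ lattices of index $D$ if $d\mid D$, and in none otherwise. There are $\lesssim R^2/d^2$ such vectors of length at most $R$. Summing over $d>1$ gives (C1). Summing over all $d$, with $R$ a small multiple of $\sqrt D$, shows that at least half of the lattices have no nonzero vector shorter than $R$. Their reduced bases give (C2).

For (C3), take a reduced basis, of lengths $\lambda_1\le\lambda_2$, with $\lambda_1\lambda_2\asymp D$. If the lattice contains an odd configuration of norm at most $n$, then $\lambda_2\le2n$. The coordinates of $\ba$ and $\bb$ form a matrix whose first row is $O(n/\lambda_1)$ and whose second row is $O(n/\lambda_2)$. This gives the first bound. If the determinant is $\pm1$ and the second row is $(j,j')$, there are $\lesssim n/(\lambda_1\max(|j|,|j'|))$ choices for the first row. Summing over $(j,j')$ gives the second bound.

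\subsection{Range of the classification in five sectors}

\begin{lemma}\label{hermite}
Let $w$ be odd and $R\ge3n$. If $S_R(w)$ has index $D>1$, then $2DP^-(D)>R^2$.
\end{lemma}

\begin{proof}
Let $S=S_R(w)$ and $p=P^-(D)$. Choose a lattice $S'$ in which $S$ has index $p$, and a reduced basis $(\bu,\bv)$ of $S'$, with $\bu$ shortest. Hermite's bound gives $|\bu|^2\le2D/p$. If $\bu\notin S$, then $p\bu\in S$, and the saturation forces $p|\bu|>R$. This is the claim.

If $\bu\in S$, then $(\bu,p\bv)$ is a basis of $S$. One of $\ba,\bb$ is not parallel to $\bu$, so the component of $p\bv$ normal to $\bu$ is at most $2n$. The angle of a reduced basis lies between $60^\circ$ and $120^\circ$, so $|p\bv|\le4n/\sqrt3<R$. The saturation gives $\bv\in S$, a contradiction.
\end{proof}

The index $D$ divides $\chi$. For $\kappa$ small, the conditions $n\le\kappa L$ and $F(|\chi|)\le\kappa L^2$ therefore imply $S_{L/K}(w)=\Lambda$. They hold for $n\le\kappa\sqrt L$, because $F(|\chi|)\le\chi^2\le n^4$. Each label occurs with bounded norm, by Lemma~\ref{exist} with $\Gamma=\Lambda$. Theorem~\ref{range}(a) now follows from Theorem~\ref{main}. Note that $S_{\sqrt2L}=\Lambda$ throughout the principal sectors, and that $\chi$ has no prime factor larger than $L$ there.

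For part (b), take a prime $p\in(L,2L]$ and write $p=kq+k'$, with $k=\lfloor\sqrt p\rfloor$ and $0\le k'<k$. The lattice spanned by $(k,-1)$ and $(k',q)$ has index $p$. Lemma~\ref{exist} gives a configuration with any label, $n\lesssim\sqrt L$ and $p\mid\chi$. It is not in a principal sector, and it is realized by a coloring.

For the second statement of (b), let $x=\eta L^{2\theta}$, with $\eta$ a small constant. Consider the integers $m\in(x/2,x]$ that are prime to 6 and have a prime factor $p\in(L,x/100]$. This factor is unique, so by Mertens' theorem their number is $\gtrsim\sum_p x/p\gtrsim x\log(2\theta)$. By (C2) and Lemma~\ref{exist}, each of them gives $\gtrsim x$ configurations of size $L$ and norm at most $L^\theta$, with $|\chi|=m$ or $3m$. These configurations are distinct, because a lattice of index prime to 3 is determined by any configuration that fills it. None of them is in a principal sector.

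\subsection{Size of the principal sectors}

We use a theorem of Saias \cite{Saias1,Saias2}, in the form recalled in Ref.~\cite{SW} (see Ref.~\cite{Weingartner} for asymptotic refinements). Uniformly for $1\le x\le y$,
\begin{equation}
A(x,y)=\#\{m\le x:\ F(m)\le y\}\ \asymp\ x\,\frac{\log(2y/x)}{\log 2y}. \label{saias}
\end{equation}
Since $F(m')\le F(m)$ when $m'\mid m$, the same upper bound holds with the weight $h$:
\begin{equation}
A^*(x,y)=\sum_{m\le x,\ F(m)\le y}h(m)\ \le\ \sum_{d\le x}\frac{A(x/d,y)}{d}\ \lesssim\ x\,\frac{\log(2y/x)}{\log 2y}. \label{weighted}
\end{equation}
Both functions vanish for $x<1$. We write $\ell=\log(2L/n)/\log L$.

\subsubsection{Lower bound}

Take $x=\eta n^2$ and $y=\eta L^2$, with $\eta$ a small constant, so that $A(x,y)\asymp x\ell$. Write each integer counted by $A(x,y)$ as $sm$, where $s=2^i3^j$ and $m$ is prime to 6. For a constant $B$, the number of those with $m\le x/B$ is at most
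\begin{equation}
\sum_sA\Big(\frac{x}{\max(s,B)},y\Big)\ \lesssim\ x\ell\sum_s\frac{\log(2\max(s,B))}{\max(s,B)} .
\end{equation}
The last sum tends to zero as $B\to\infty$. Fix $B$ so that these integers are at most half of the total. The others have $s<B$. Hence there are $\gtrsim x\ell$ integers $m\in(x/B,x]$, prime to 6, with $F(m)\le y$.

By (C2) and Lemma~\ref{exist}, each such $m$ gives $\gtrsim x$ configurations with a prescribed label and norm $\lesssim\sqrt x$. They have $|\chi|=m$ or $3m$, so $F(|\chi|)\le9y$. For $\eta$ small, their norm is at most $\min(n,\kappa L)$, and they lie in the principal sector by part (a). This gives the lower bound in Eq.~(\ref{fraction}).

\subsubsection{Upper bound}

Now take $x=n^2$ and $R=\sqrt2L$. Let $Z(m)$ be the number of lattices of index $m$ whose $R$-saturation is $\Lambda$. By (C3), it suffices to prove that
\begin{equation}
\sum_{m\le x}Z(m)/m\ \lesssim\ x\ell. \label{goal}
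\end{equation}
Since $Z(m)\le mh(m)$, the terms with $F(m)\le R^2$ are covered by Eq.~(\ref{weighted}).

For the other terms, write $F(m)=Dp$, with $p=P^-(D)$ and $m=DE$. By maximality, all prime factors of $E$ are smaller than $p$, so $D$ and $E$ are coprime. A lattice of index $m$ is then, in a unique way, the intersection of a lattice of index $D$ and a lattice of index $E$. If its saturation is $\Lambda$, the first of these is not $R$-saturated. Let $q$ run over the primes. From (C1) and $h(D)-1\le h(D)\sum_{q\mid D}1/q$, we obtain
\begin{equation}
\frac{Z(m)}{m}\ \lesssim\ \frac{R^2}{F(m)}\,h(m)\sum_{q\mid D}\frac pq . \label{skew}
\end{equation}

Group the terms according to $y/2<F(m)\le y$, where $y=2^jR^2$ and $j\ge1$, and put $T=y/x\ge4$. We claim that, within one group,
\begin{equation}
\sum_m h(m)\sum_{q\mid D}\frac pq\ \lesssim\ x\,\frac{\log T}{\log y}. \label{group}
\end{equation}
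The terms $q=p$ give at most $A^*(x,y)$. For $q>p$, write $m=Epqm'$, so that $h(m)\le4h(E)h(m')$. For a divisor $d>1$ of $E$ we have $dDP^-(d)\le F(m)=Dp$, so $F(E)\le p$. The inequalities $y/2<Dp\le y$ give $E\le2p/T$ and $m'\le y/(p^2q)$. By Eq.~(\ref{weighted}), these terms contribute
\begin{equation}
\lesssim\ \sum_{p<q}\frac pq\,A^*\Big(\frac{2p}T,p\Big)A^*\Big(\frac y{p^2q},y\Big)\ \lesssim\ x\,\frac{\log T}{\log y}\sum_p\frac1{\log p}\sum_{q>p}\frac{\log q}{q^2}.
\end{equation}
The inner sum is $\lesssim1/p$ by Chebyshev's bound, and $\sum_p1/(p\log p)$ converges. This proves Eq.~(\ref{group}). By Eq.~(\ref{skew}), the group $j$ then contributes $\lesssim j2^{-j}x\ell$ to Eq.~(\ref{goal}). Summing over $j$ completes the proof of Theorem~\ref{range}.

\subsection{Exact classification of almost all dilute configurations}

Theorem~\ref{main} uses two scales, $L/K$ and $\sqrt2L$. Call an odd configuration \textit{generic} if $S_{L/K}(w)=S_{\sqrt2L}(w)$. Two generic configurations of size $L$ and norm at most $L/K$ are in the same winding sector \textit{if and only if} they have the same invariants $(I_2,I,S_{\sqrt2L})$. This case is typical in the dilute limit.

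\begin{theorem}\label{generic}
For $n\le L/(3K)$, the number of odd configurations of norm at most $n$ that are not generic is $\lesssim n^4/\log(L/n)$.
\end{theorem}

\begin{proof}
Let $R=L/K$. If $w$ is not generic, then $S_R(w)$ is not $\sqrt2L$-saturated, and its index $D$ satisfies $1<D\le n^2$. Group the indices according to $\Delta/2<D\le\Delta$, where $\Delta=2^{-j}n^2$ and $j\ge0$. By Lemma~\ref{hermite}, $P^-(D)>z$, where $z=R^2/(2\Delta)\ge2^{j+2}$. By (C1) and (C3), the group contributes
\begin{equation}
\lesssim\ \frac{n^4L^2}{\Delta^2}\sum_D(h(D)-1)\ \asymp\ n^4\,\frac z\Delta\sum_{D=de,\ d>1}\frac1d .
\end{equation}
The number of integers in $(1,X]$ with no prime factor up to $z$ is $\lesssim X/\log z$, by the standard sieve bound \cite{Tenenbaum}. Applying it first to $e$ and then to $d$, we find that the terms with $e>1$ sum to $\lesssim\Delta/(z\log^2z)$. The terms with $e=1$ sum to $\lesssim1/\log z$, and occur only if $z<\Delta$. The total is thus
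\begin{equation}
\lesssim\ n^4\sum_{j\ge0}\frac1{\log^2z}+n^4\sum_{j:\ z<\Delta}\frac{z}{\Delta\log z}.
\end{equation}
At each step in $j$, $z$ is doubled and $z/\Delta$ is multiplied by 4. Both sums are therefore $\lesssim1/\log(R^2/2n^2)\asymp1/\log(L/n)$.
\end{proof}

\subsection{Number of Kempe sectors}

\begin{theorem}\label{number}
For all large $L$, the number of winding sectors is $\asymp L^4$. For each label, the colorings with that label form $\gtrsim L^4$ Kempe sectors.
\end{theorem}

\begin{proof}
There are $\lesssim L^4$ configurations of size $L$, which gives the upper bound. For the lower bound, let $x=\eta L^2$, with $\eta$ a small constant, and let $z\ge3$. Consider the indices $D\in(x/2,x]$ with $P^-(D)>z$. For $L$ large there are $\gtrsim x/\log z$ of them, by Mertens' theorem. By (C2), they give $\gtrsim x^2/\log z$ lattices with a basis of length $\lesssim\sqrt x$. By (C1), the number of these lattices that are not $\sqrt2L$-saturated is
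\begin{equation}
\lesssim\ L^2\sum_D(h(D)-1)\ \le\ L^2x\sum_{d>z}\frac1{d^2}\ \lesssim\ \frac{x^2}{\eta z}.
\end{equation}
If $z$ is a large enough constant, $\gtrsim L^4$ saturated lattices $\Gamma$ remain.

Each of them is filled by a configuration $w$ of size $L$ with the prescribed label (Lemma~\ref{exist}). For $\eta$ small its norm is at most $\kappa L$, so it is realized by a coloring. The lattice $S_{\sqrt2L}(w)$ lies between $\Gamma(w)$ and $\Gamma$, so it has index 1 or 3 in $\Gamma$ and determines $\Gamma$. By Theorem~\ref{main}(b), these colorings belong to different winding sectors, and hence to different Kempe sectors.
\end{proof}

\section{Conclusion}

The sterically obstructed sectors of the 3-coloring model carry an invariant, the lattice $S_{\sqrt2L}$. With the parities of C\'epas and Akhmetiev, it determines the size at which any two configurations reconnect, up to a constant factor. It also classifies exactly all but a fraction $O(1/\log(L/n))$ of the dilute configurations.

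The obstruction is arithmetic: a prime factor $p$ of the number of crossings can disappear only through a configuration with at least $p$ parallel flux lines. This is why five sectors suffice only up to $n\asymp\sqrt L$, and why the four odd ones are not macroscopic.

Some questions remain. The constant $K$ is effective, but we have not computed it, and configurations with $n>L/K$ may have further invariants. We have also not studied when two colorings with the same winding numbers are Kempe equivalent, which is known to fail at $L=7$ \cite{CA}. A winding sector may thus contain several Kempe sectors, and Theorem~\ref{number} gives only a lower bound on their number.

\begin{appendix}
\section{Even configurations are connected inside the box}
\label{even}

Ref.~\cite{CA} connects the even configurations when $L$ is a multiple of three, without checking the box constraints. We treat every $L$ and respect these constraints.

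In an even configuration, one of the three vectors lies in $2\Lambda$. The transformation that cancels it replaces two of the vectors $\bN_i$ by their mean, so it stays in the box. After a cyclic permutation, we have a configuration $(0,\bb,-\bb)$, with
\begin{equation}
\bN_B=\bN_C=\bN,\qquad \bN_A=L\one-2\bN,\qquad \bb=3\bN-L\one .
\end{equation}

If $\bb\in2\Lambda$, let $\bv=0$. Otherwise let $\bv$ be a vector of length $\sqrt2$ with $\bv\equiv\bb\pmod 2$ and $\bv\cdot\bb\le0$. The transformation to $(2\bv,\bb-\bv,-\bb-\bv)$ replaces $\bN_B,\bN_C$ by $\bN\pm\bv$, and it stays in the box. Indeed, all components of $\bN$ are at most $L/2$ and their sum is $L$. So $N^\alpha=0$ forces $L$ to be even, and then $b_\alpha=-L$ is even and $v_\alpha=0$.

We now cancel the second vector and permute cyclically. This gives $(0,\bb',-\bb')$, with
\begin{equation}
\bb'=-\tfrac12(\bb+3\bv),\qquad |\bb'|^2\le\tfrac14(|\bb|^2+18).
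\end{equation}
The length decreases as long as $|\bb|^2>6$. Recall that $\bb\equiv-L\one\pmod 3$. If $3\mid L$, we end at $\bb=0$. Otherwise we end at one of the three permutations of $\pm(1,1,-2)$, the sign being fixed by $L$. For these, $\bv\cdot\bb=0$, and the same operation with the two signs of $\bv$ leads to the other two permutations. This proves Theorem~\ref{main}(a).

\section{Dilute odd configurations are realized by colorings}
\label{realize}

We show that, for $\kappa$ small enough, every odd configuration of size $L$ with $n\le\kappa L$ is that of a coloring. We first place the color A so that it contains paths in the direction required by $\ba$, and then orient the B-C loops. The first step uses the height function of lozenge tilings \cite{Thurston}. We write $\bN=\bN_A$ and $\ba=g\hat\ba$, with $g$ odd and positive. For $\kappa$ small, $N^\alpha\ge L/4$.

\subsection{Edges of color A}

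We color the edges of the dual triangular lattice, which is $\Z^3/\Z\one$ with edges along $\be_x,\be_y,\be_z$. The vectors $\bt_\alpha=L\be_\alpha-N^\alpha\one$ lift the periods of the torus. They generate a rank-two group $\Pi$ in the plane normal to $\bN$.

Let $P\subset\Z^3$ be a nonempty finite union of orbits of $\Pi$, such that
\begin{equation}
\mbox{no difference of two points of $P$ has three positive coordinates.} \label{order}
\end{equation}
Let $J$ be the set of points of $\Z^3$ that are componentwise at most some point of $P$. Each line $\bu+\Z\one$ has a top point in $J$, and the points of $P$ are top points, by (\ref{order}). If $\bu$ is a top point, the top point of the neighboring line is $\bu+\be_\alpha$ or $\bu+\be_\alpha-\one$. Give the edge the color A in the second case.

The displacement around a triangle vanishes, so each triangle has exactly one edge of color A. The displacement along a closed row is $\bt_\alpha$, so the row has $N^\alpha$ such edges. Two top points that differ by $\pm\bu_\alpha$, where $\bu_\alpha=\one-\be_\alpha$, are joined by an edge of color A. On the hexagonal lattice, the remaining edges form loops of even length, each of which can be colored B-C in two ways.

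\subsection{Choice of the paths}

Choose a basis $\bm m,\bm m'$ of $\Z^3/\Z\one$ with $\bm m\cdot\hat\ba=0$ and $\bm m'\cdot\hat\ba=1$. Put $\bt=\sum m_\alpha\bt_\alpha$ and $\bt'=\sum m'_\alpha\bt_\alpha$. We have $\one\cdot\bt_\alpha=b_\alpha-c_\alpha\equiv a_\alpha\pmod 2$, so $\one\cdot\bt$ is even and $\one\cdot\bt'$ is odd. The first fact makes $\bt$ an integer combination of the $\bu_\alpha$.

Moreover, $\bN\cdot\bt=0$ gives $|\one\cdot\bt|=|(\bb-\bc)\cdot\bt|/L\le4\kappa|\bt|$. The sum of the three coefficients is thus small compared with the largest one. After renaming the axes and changing the sign of $\bm m$ if needed,
\begin{equation}
\bt=p\bu_x-q\bu_y-r\bu_z,\qquad 0\le q\le r,\qquad p-q\ge r/2>0 .
\end{equation}

We build a path $\gamma$ of period $\bt$ from $q$ blocks $(\bu_x,-\bu_y)$ and $p-q$ blocks made of one step $\bu_x$ followed by at most two steps $-\bu_z$. We distribute the two kinds of blocks evenly, and the $r$ steps $-\bu_z$ evenly among the blocks of the second kind. Then $\gamma$ stays within a bounded distance of the line $\mathbb R\bt$.

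The path satisfies (\ref{order}). A portion with $p',q',r'$ steps of the three kinds has displacement $(-q'-r',\,p'-r',\,p'-q')$, which cannot have three positive coordinates. Three negative coordinates would require $p'<q'$ and $r'\ge1$. But each step $-\bu_y$ follows a step $\bu_x$. So if $p'<q'$, the portion starts with $-\bu_y$, and each of its steps $\bu_x$ is followed by $-\bu_y$. It then contains no step $-\bu_z$.

Let $P$ be the union of the translates $\gamma_j=\gamma+\bm s_j$, $j\in\Z$. We choose $\bm s_j\in\Z^3$ within a bounded distance of $j\bt'/g$, with $\one\cdot\bm s_j\equiv j\pmod 2$ and $\bm s_{j+g}=\bm s_j+\bt'$. These conditions are compatible, because $g$ and $\one\cdot\bt'$ are odd.

The cell of $\Pi$ has area $\gtrsim L^2$ and $|\bt|\lesssim L|\hat\ba|$. Different paths are therefore at distance $\gtrsim L/|\ba|\gtrsim1/\kappa$, and so are their projections on the triangular lattice. A difference $\bm d$ of two points of $P$ satisfies $|\bN\cdot\bm d|\lesssim L$. If it had three positive coordinates, we would have $\bN\cdot\bm d\ge L|\bm d|/4$, and so $|\bm d|\lesssim1$. For $\kappa$ small this excludes points on different paths, and $P$ satisfies (\ref{order}).

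\subsection{Orientation of the loops}

The B-C loops do not cross the paths $\gamma_j$, which have color A. The winding vector of each loop is thus orthogonal to $\bm m$. Since the loop is simple, this vector is $0$ or $\pm\hat\ba$.

The parity of the coordinate sum of the top point changes exactly when one crosses a B-C loop, and it differs on $\gamma_j$ and $\gamma_{j+1}$. In the plane, some loop therefore separates these two paths. It cannot be closed, since both paths are unbounded. Hence the torus has at least $g$ winding loops.

For any choice of B and C, the total winding vector is congruent modulo 2 to $L\one-\bN\equiv\ba$, so the number of winding loops is odd. We can therefore orient them so that the total is $g\hat\ba=\ba$. The vectors $\bN_A$ and $\ba$ determine $\bb$ and $\bc$, so the coloring has the required configuration.
\end{appendix}

\end{document}
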